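# Maximum central density and radial instability of relativistic stars in degenerate higher-order scalar-tensor theories

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider spherical stars in the shift-symmetric quadratic degenerate higher-order scalar-tensor theories in which gravitational waves travel at the speed of light. Numerical work has shown that such stars can differ strongly from those of general relativity and that their sequence ends at a finite central density. We reduce the time-dependent field equations to a short first-order system for arbitrary coupling functions. For a static star it becomes two differential equations and one algebraic equation. In the model of Kobayashi and Hiramatsu this gives a bound on the central redshift, independent of the equation of state, from which a maximum central density follows. We then obtain an exact condition under which radial perturbations have a gradient instability below the stellar surface. It holds along all the sequences plotted by those authors, whatever the mass and however small the coupling. At weak coupling the unstable layer has finite thickness, and the growth rate is not suppressed by the coupling.

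## I. Introduction

GW170817 and its electromagnetic counterpart showed that gravitational waves propagate at the speed of light to very high precision [1]. Among the scalar-tensor theories compatible with this observation [2] is a family of degenerate higher-order scalar-tensor (DHOST) theories [3] with two free functions. It contains the surviving Gleyzes-Langlois-Piazza-Vernizzi (GLPV) theories [4]. In this family the Vainshtein mechanism screens the scalar field outside a body but only partially inside it [5,6], so stars are natural probes.

Relativistic stars with broken screening were first constructed in a GLPV model [7]. Kobayashi and Hiramatsu [8] derived the Tolman-Oppenheimer-Volkoff (TOV) system for the whole two-function family. Integrating it numerically in a two-parameter model, they found large changes in the mass-radius relation for very small couplings, and a maximum central density. Later work added realistic equations of state and slow rotation [9], gravitomagnetic tides [10], axial oscillations [11] and primary hair [12]. An effective field theory for such objects has also been formulated [13]. The general TOV system is still used in a very long form [8,10], and its maximum density has been found only numerically.

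The stability of these stars was raised as an open problem in Refs. [5,9], and the even-parity sector was left aside in Ref. [10]. In vacuum, stealth black holes have even-parity modes that are strongly coupled or gradient unstable [14,15], and radial perturbations of black holes were treated in Ref. [16]. For a static scalar field with derivative coupling, an angular instability occurs near the stellar surface [17]. To our knowledge, the radial dynamics of the stars of Refs. [8–10] has not been derived.

Here we treat equilibrium and radial dynamics together. Our main result is that the stars computed in Ref. [8] are unstable to purely radial perturbations. The reason is that matter controls the kinetic term of the scalar mode, as is known to happen in some Galileon models [18]. In the present theories that term involves the density gradient and changes sign inside the star.

Section II gives the field equations, and Sec. III checks their weak-field limit. Section IV discusses the boundary conditions and derives the maximum density. Radial perturbations are studied in Sec. V, and Sec. VI contains our conclusions. Two calculations are placed in appendices.

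## II. Field equations

### A. The action

As in Ref. [8], we take

$$
S=\int d^4x\sqrt{-g}\left[f\mathcal R+A_3\Box\phi\,\phi^\mu\phi_{\mu\nu}\phi^\nu+A_4\phi^\mu\phi_{\mu\rho}\phi^{\rho\nu}\phi_\nu+A_5(\phi^\mu\phi_{\mu\nu}\phi^\nu)^2+\mathcal L_{\rm m}\right],\tag{1}
$$

where $f$ and $A_3$ are free functions of $X=\phi_\mu\phi^\mu$, and

$$
A_4=-\frac{8A_3f-48f_X^2-8A_3f_XX+A_3^2X^2}{8f},\qquad A_5=\frac{A_3(4f_X+A_3X)}{2f}.\tag{2}
$$

We assume $X<0$, $f>0$ and $A_3\neq0$. Matter is a barotropic fluid with $0\le P\le\rho$ and sound speed $0\le c_s\le1$. We define

$$
\kappa=\frac{Xf_X}{f},\qquad \xi=\frac{X^2A_3}{2f},\qquad B_1=\kappa+\frac\xi2,\qquad \zeta=\frac{B_1}{\xi}.\tag{3}
$$

Here $B_1$ is the function used in Ref. [8], and GLPV theories have $\zeta=0$. In the notation of Ref. [10], $\xi=\alpha_H+2\beta_1$ and $B_1=\beta_1$.

We use $\tau=\phi/v$ as time, with $v$ a positive constant, so that the lapse is $N=v/\sqrt{-X}$. Introduce the following functions of $N$:

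$$
\frac{d\ln C}{d\ln N}=-B_1,\quad C(1)=1,\quad F=\frac f{C^2},\quad \hat N=CN,\quad N_1=\frac{\hat N}{F},\quad N_2=\hat NF.\tag{4}
$$

The theory is known to be conformal to a GLPV theory [2,19]. In terms of $\hat g_{\mu\nu}=C^2g_{\mu\nu}$, its gravitational action is (see Appendix A)

$$
S_{\rm g}=\int d\tau\,d^3x\,\hat N\sqrt{\hat h}\,F\left(\hat K_{ij}\hat K^{ij}-\hat K^2+\hat R^{(3)}\right).\tag{5}
$$

One has $d\ln F/d\ln N=\xi$ and

$$
\Delta_1:=\frac{d\ln N_1}{d\ln N}=1-(1+\zeta)\xi,\qquad \Delta_2:=\frac{d\ln N_2}{d\ln N}=1+(1-\zeta)\xi.\tag{6}
$$

The departure from general relativity (GR) is measured by $\varepsilon:=-2\xi/\Delta_1$, which enters through

$$
\Lambda:=\frac{dN_2}{dN_1}=(1-\varepsilon)F^2,\qquad w:=N_2-N_1\Lambda=\varepsilon N_2.\tag{7}
$$

Where $\Delta_1=0$, equations containing $\varepsilon$ or $\Lambda$ are understood to be multiplied by $\Delta_1$.

### B. Spherically symmetric dynamics

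We write

$$
d\hat s^2=-\hat N^2d\tau^2+a^2(dx+s\,d\tau)^2+x^2d\Omega^2 .\tag{8}
$$

The physical areal radius is $r=x/C$. This gauge is completely fixed and may be imposed in the action [20]. A dot and a prime denote $\partial_\tau$ and $\partial_x$. We set

$$
u=\frac s{N_1},\quad z=aN_1,\quad k=1-\frac1{a^2},\quad V=\frac{as}{\hat N}=\frac{au}{F},\quad \gamma=\frac1{\sqrt{1-V^2}}.\tag{9}
$$

Thus $V$ is the velocity of a surface of constant $x$ relative to the normal of the slices.

Let $\hat\rho=\rho/C^4$ and $\hat P=P/C^4$, and let $\eta$ be the rapidity of the fluid relative to the normal. The sources are

$$
\begin{aligned}
&E=(\hat\rho+\hat P)\cosh^2\eta-\hat P,\qquad S=(\hat\rho+\hat P)\sinh^2\eta+\hat P,\\
&J=(\hat\rho+\hat P)\cosh\eta\sinh\eta,\qquad \Theta=\hat\rho-3\hat P,\qquad \Sigma=E+\zeta\Theta .
\end{aligned}\tag{10}
$$

We substitute $\hat K^x_x=[\dot a-(as)']/\hat Na$, $\hat K^\theta_\theta=-s/\hat Nx$ and $\hat R^{(3)}=2(xk)'/x^2$ into Eq. (5). Up to a total derivative, the Lagrangian per unit solid angle is

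$$
L=4xu\dot a+2a\left[N_1(xu^2)'+N_2(xk)'\right]+L_{\rm m},\tag{11}
$$

where

$$
\delta L_{\rm m}=\hat Nax^2\left(-E\,\delta\ln\hat N+S\,\delta\ln a+aJ\,\delta s/\hat N+\Theta\,\delta\ln C\right).\tag{12}
$$

Varying $u$, $a$ and $N$ gives

$$
\dot a=uz'-\tfrac14N_1a^2xJ,\tag{13}
$$

$$
4x\dot u=2N_1(xu^2)'+2N_2k-4xN_2'/a^2+\hat Nx^2S,\tag{14}
$$

$$
(xu^2)'+\Lambda(xk)'=\mathcal A:=\frac{x^2F}{2}(E-VJ)-\frac{\varepsilon x^2F}{4}\Sigma .\tag{15}
$$

Equations (14) and (13) can be rewritten as

$$
\begin{aligned}
\partial_\tau(xu^2)&=u\left[N_1(xu^2)'+N_2k-2x\Lambda N_1'/a^2+\tfrac12\hat Nx^2S\right],\\
\partial_\tau(xk)&=2xuN_1'/a^2+s\left[(xk)'-k\right]-N_1x^2J/2a .
\end{aligned}
$$

Add $\Lambda$ times the second line to the first. The terms in $N_1'$ cancel, and the remaining derivatives form the left-hand side of Eq. (15). Hence

$$
\partial_\tau(xu^2)+\Lambda\,\partial_\tau(xk)=\mathcal B,\tag{16}
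$$

$$
\mathcal B:=\frac{x^2sF}{2}\left[E+S-\left(V+\frac1V\right)J\right]+\varepsilon sF\left[Fk+\frac{x^2}{4}\left(\frac{2J}{V}-\Sigma\right)\right].\tag{17}
$$

Neither $\mathcal A$ nor $\mathcal B$ contains derivatives. In GR, Eqs. (15) and (16) are the equations for the Misner-Sharp mass [21].

Let $n$ be the baryon density and $h=(\rho+P)/n$. The Euler and continuity equations are

$$
\begin{aligned}
&\partial_\tau\left[\frac hC\,a\sinh\eta\right]+\left[\frac hC\,\hat N(\cosh\eta-V\sinh\eta)\right]'=0,\\
&\partial_\tau\left[\frac n{C^3}\,x^2a\cosh\eta\right]+\left[\frac n{C^3}\,x^2\hat N(\sinh\eta-V\cosh\eta)\right]'=0 .
\end{aligned}\tag{18}
$$

### C. The TOV system

A static star has $ds^2=-e^\nu dt^2+e^\lambda dr^2+r^2d\Omega^2$ and $\phi=vt+\psi(r)$. In our variables it is independent of $\tau$ and has $\tanh\eta=V$. With $H=\hat N^2/\gamma^2$ and $\sigma=a\hat N=Fz$, the two descriptions are related by

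$$
e^\nu=\frac H{C^2},\qquad e^\lambda=\frac{\sigma^2}{HC^2}\left(\frac{dx}{dr}\right)^2,\qquad \left(\frac{d\psi}{dr}\right)^2=v^2e^{\lambda-\nu}V^2 .\tag{19}
$$

We consider the branch of Ref. [8], on which $V\ne0$ for $r>0$. The scalar field is real only if $V^2\ge0$.

Put $Q=\gamma^2(\hat\rho+\hat P)$, so that $E=Q-\hat P$, $J=VQ$ and $S=V^2Q+\hat P$. The first bracket in Eq. (17) then vanishes, and Eq. (16) requires the second to vanish too. In Eq. (14) we insert $u^2=(\hat N^2-H)/z^2$ and eliminate $z'$ by Eq. (13). The result is

$$
\frac{z'}{z}=\frac{x\sigma^2(\hat\rho+\hat P)}{4FH},\tag{20}
$$

$$
(xH)'+2x\hat N^2\frac{F'}F=\sigma^2\left(1+\frac{x^2\hat P}{2F}\right),\tag{21}
$$

$$
\frac{\hat N^2}{\sigma^2}=1+\frac{x^2W}{4F},\qquad W:=\frac{\hat N^2}{H}(\hat\rho+\hat P)+\hat P-\zeta(\hat\rho-3\hat P).\tag{22}
$$

The Euler equation, $he^{\nu/2}=$ const, fixes $\rho$ and $P$ in terms of $\nu$. Conversely, reversing the steps that led to Eq. (16) recovers Eq. (15) from Eqs. (20)–(22).

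This is the complete TOV system for arbitrary $f$ and $A_3$. It consists of first-order equations for $z$ and $H+2\int\hat N^2d\ln F$, together with an algebraic equation for $N$. Algebraic equations for the scalar field were found earlier in GLPV subfamilies, both in vacuum [22] and in matter [9,12].

Solving Eq. (21) for $e^\lambda$ reproduces the function $\mathcal F_\lambda$ of Ref. [8]. That function is proportional to $dx/dr$, so $x$ is a good coordinate for all regular solutions considered there.

## III. Nonrelativistic, weak-field limit

We set $P=0$ and expand about $N=a=H=1$, evaluating all couplings at $X=-v^2$. Let $8\pi G_N=1/(2f\Delta_1)$, and let $M(r)$ be the enclosed mass.

Equation (22) gives $k=-(1-\zeta)r^2\rho/4f$. Equation (15) then integrates to

$$
V^2=\frac{2G_NM}{r}+\Delta_2(1-\zeta)G_NM' .\tag{23}
$$

Since $N_1=z/a$, Eq. (20) yields $N'=G_N[M'/r+(1-\zeta)M''/2]$. Using $\nu=2\ln N-V^2$, we find

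$$
\nu'=2G_N\left(\frac M{r^2}+\frac{\Upsilon_1}{4}M''\right),\qquad \Upsilon_1=-2\xi(1-\zeta)^2 ,\tag{24}
$$

in agreement with Refs. [6,8]. From now on we assume $G_N>0$.

## IV. Boundary conditions

### A. The center

Regularity requires $V^2=V_2r^2+\cdots$, and hence $X_c=-v^2e^{-\nu_c}$. We multiply Eq. (15) by $\Delta_1$, use Eq. (22) for $k$, and keep the terms of order $x^2$. This gives

$$
12f\Delta_1V_2=\left[5-3\zeta+3\xi(1-\zeta)^2\right]\rho_c+3\left[2+3\zeta+\xi(1+\zeta)(2-3\zeta)\right]P_c ,\tag{25}
$$

with the couplings evaluated at $X_c$. It agrees with the central expansion of Ref. [10].

### B. Exterior solution and matching

In vacuum, Eqs. (22) and (20) give $a=1$ and constant $N$. With $N=1$ at infinity, Eq. (21) gives the Schwarzschild metric of mass $\mu$. At the surface $r=R$ we therefore impose

$$
N=1,\qquad V^2=1-e^{\nu(R)}=\frac{2G_N\mu}{R},\qquad \mu>0 .\tag{26}
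$$

We call the surface *regular* if $\rho\to0$ there and $N$, $a$, $u$ and $\rho$ are continuously differentiable up to it from inside. This allows $\rho'(R)\neq0$, as in Ref. [8]. Near such a surface $P'$ and $z'$ are $O(\rho)$, and Eq. (22) gives

$$
(xk)'=-\frac{x^3}{4F}(\gamma^2-\zeta)\hat\rho'+O(\rho).\tag{27}
$$

It follows that $N'=2\pi G_NR^2(e^{-\nu(R)}-\zeta)\rho'$ just inside the star. This reproduces the jump of $dX/dr$ found in Ref. [8].

### C. Maximum central density

A real scalar field requires $V_2\ge0$. This condition was used in Ref. [9] to restrict the coupling of a GLPV model. It has the following general consequence.

*If $0\le\zeta\le1/2$ at the center of a star, then the central value of $\xi$ satisfies*

$$
-\frac{5-3\zeta}{3(1-\zeta)^2}\le\xi<\frac1{1+\zeta}.\tag{28}
$$

For $\xi>0$ the right-hand side of Eq. (25) is positive. Hence $\Delta_1>0$, which is the upper bound. For $\xi<0$ we have $\Delta_1>0$, so the two brackets in Eq. (25) cannot both be negative. The identity

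$$
(5-3\zeta)(1+\zeta)(2-3\zeta)-3(1-\zeta)^2(2+3\zeta)=4-8\zeta\ge0
$$

shows that the second bracket is negative whenever the first is. The first is therefore nonnegative, which is the lower bound.

Consider now the model of Ref. [8],

$$
f=\frac{M_{\rm Pl}^2}{2}+\alpha X^2,\qquad A_3=-8\alpha-\beta ,\tag{29}
$$

with $\bar\alpha=\alpha v^4/M_{\rm Pl}^2$, $\bar\beta=\beta v^4/M_{\rm Pl}^2$ and $b=8\bar\alpha+\bar\beta$. Here $\zeta=\bar\beta/2b$ is constant, and at the center $\xi=-b/(e^{2\nu_c}+2\bar\alpha)$.

Assume $\bar\alpha\bar\beta\ge0$, which covers every sequence plotted in Ref. [8] and implies $0\le\zeta\le1/2$. Using $2\bar\alpha=(1-2\zeta)b/4$, Eq. (28) gives

$$
e^{2\nu_c}\ge Z:=\begin{cases}\dfrac{7-11\zeta+6\zeta^2}{4(5-3\zeta)}\,b, & b>0,\\[2ex] 10|\bar\alpha|+\tfrac32|\bar\beta|, & b<0 .\end{cases}\tag{30}
$$

This bounds the central redshift for every equation of state. Since $\nu(R)<0$, hydrostatic equilibrium gives

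$$
\int_0^{P_c}\frac{dP}{\rho+P}=\frac{\nu(R)-\nu_c}{2}<\frac14\ln\frac1Z .\tag{31}
$$

*There is thus a maximum central density for arbitrarily small couplings of either sign, provided the integral diverges as $P_c\to\infty$.* The latter is true whenever $P/\rho$ is bounded away from zero at high density. For the equation of state $\rho=(P/K)^{1/2}+P$ used in Ref. [8], the bound is

$$
\rho_c<\frac{Z^{-1/2}-1}{4K}.\tag{32}
$$

We do not claim that it is attained. A sequence may end earlier because the matching at the surface fails.

## V. Radial perturbations

### A. Characteristic equations

We perturb a static star, using the variables

$$
p=\delta\ln z,\qquad \ell=\delta\ln a,\qquad \mathcal M=\delta(xu^2)+\Lambda\,\delta(xk),\qquad \vartheta=\delta\eta-\gamma^2\delta V,
$$

together with $\delta\ln n$. Here $\vartheta$ is the radial velocity of the fluid. Equations (15) and (16) become

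$$
\mathcal M'=\delta\mathcal A+x\Lambda'\delta k-(xk)'\delta\Lambda,\qquad \dot{\mathcal M}=\delta\mathcal B .\tag{33}
$$

Their compatibility condition is the equation for the scalar mode,

$$
\partial_\tau\left[(xk)'\delta\Lambda-x\Lambda'\delta k\right]=\delta\dot{\mathcal A}-\delta\mathcal B' .\tag{34}
$$

Below, $\simeq$ means equality up to terms with no derivatives of the perturbations. By Eq. (33), both derivatives of $\mathcal M$ are such terms, so $\mathcal M$ drops out of the principal part. We may then use $\delta\ln u=-(1-\varepsilon)\ell/V^2$, and hence

$$
\varphi:=\delta\ln F=-\frac\varepsilon2(p-\ell),\qquad \delta\ln C=-\zeta\varphi,\qquad \delta\ln V=\ell-\frac{1-\varepsilon}{V^2}\ell-\varphi .\tag{35}
$$

It follows that $\frac12\delta\ln H=p+\chi$, where $\chi=\gamma^2(\varphi-\varepsilon\ell)$.

Equation (13) gives

$$
\dot\ell\simeq sp' .\tag{36}
$$

Using this and writing $\varpi=\hat N/a\gamma^2$, we find that the fluid equations (18) reduce to

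$$
\begin{aligned}
&\varpi\left(c_s^2\delta\ln n+\zeta\varphi+\chi\right)'+\partial_\tau\left[\vartheta+V\left(c_s^2\delta\ln n+\zeta\varphi-\chi\right)+\varepsilon\ell/V\right]\simeq0,\\
&\varpi\vartheta'+\partial_\tau\left[\delta\ln n+V\vartheta+(1+3\zeta)\varphi-\chi\right]\simeq0 .
\end{aligned}\tag{37}
$$

Every term in Eq. (34) turns out to carry a factor $\varepsilon$. After removing it, we obtain (see Appendix B)

$$
\begin{aligned}
&\frac{\Gamma}{\Delta_1}\left[(xk)'-\frac{x^2\Sigma}{4F}\right]\dot p+s\left(\frac{2\ell}{a^2}+k\varphi\right)'\\
&\qquad\simeq\frac{x^2}{4F}\left\{\partial_\tau\left(\Sigma\varphi-2Q\ell-\delta\Sigma\right)-s\left[\delta\left(\frac{2J}{V}-\Sigma\right)\right]'\right\}.
\end{aligned}\tag{38}
$$

Since $w=-NX^2A_3/C\Delta_1$, the new coefficient is

$$
\Gamma:=-\frac{d\ln|w|}{d\ln N}=3-B_1+\frac{2XA_{3X}}{A_3}-\frac{2X\Delta_{1X}}{\Delta_1}.\tag{39}
$$

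It does not appear in the weak-field potentials, and it remains of order unity when the couplings are scaled to zero.

Equations (36)–(38) involve no expansion in the coupling or the compactness. For perturbations proportional to $e^{iq(x-c\tau)}$ with large $q$, they determine the characteristic speeds $c$. As a check, in the weak-field limit they admit $c=0$ when $c_s^2+\pi G_N\Upsilon_1r^2\rho=0$. This is precisely where hydrostatic equilibrium with the force (24) becomes singular.

A root with ${\rm Im}\,c>0$ is a gradient instability. Its growth rate $q\,{\rm Im}\,c$ is unbounded, and the linearized initial value problem is ill posed [23]. Such a mode is physical. The gauge is completely fixed, and the only constraint, the first of Eqs. (33), is solved by $\mathcal M=O(1/q)$.

### B. Instability below the surface

*A star with a regular surface has a radial gradient instability if*

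$$
\Gamma\left[\left(1-\frac{2G_N\mu}{R}\right)^{-1}-\zeta\right]>0,\tag{40}
$$

*where $\Gamma$ and $\zeta$ are evaluated at $X=-v^2$. More precisely, as the surface is approached along points where $\rho'/\rho\to-\infty$, there is a characteristic speed with*

$$
c^2=\frac{\mu\,[1+o(1)]}{\pi R^4\,\Gamma\,(e^{-\nu(R)}-\zeta)\,\rho'} .\tag{41}
$$

Such points always exist, because $\ln\rho\to-\infty$ at finite $x$. For a polytrope, $\rho'/\rho\to-\infty$ holds along any approach to the surface.

To prove the statement, set $D=\Gamma(xk)'/\Delta_1$. By Eqs. (27) and (40), along these points $D$ is eventually positive, is bounded above, and satisfies $\rho/D\to0$. Also $s^2/a^2\to2G_N\mu/R>0$. Therefore

$$
c_0:=i\left(\frac{2s^2}{a^2D}\right)^{1/2}
$$

obeys $|c_0|\ge2c_*$ for some constant $c_*>0$.

We work in the region ${\rm Im}\,c\ge|c|/2$, $|c|\ge c_*$. Equation (36) gives $\ell=-sp/c$, so $\ell$, $\varphi$, $\chi$ and $\delta V$ are $O(|p|)$ there. Equations (37) form a linear system for $(\delta\ln n,\vartheta)$ with determinant

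$$
c_s^2(\varpi-cV)^2-c^2=\left[c_s\varpi-(c_sV+1)c\right]\left[c_s\varpi-(c_sV-1)c\right].
$$

Each factor has modulus at least $(1-|V|)\,{\rm Im}\,c$. The matrix entries are $O(|c|)$ and the sources are $O(|cp|)$. Hence $\delta\ln n$ and $\vartheta$ are $O(|p|)$, uniformly near the surface, and are holomorphic in $c$.

We have $\delta\rho=(\rho+P)\delta\ln n$ and $\delta P=c_s^2\delta\rho$, so $\delta\Sigma$ and $\delta(J/V)$ are $O(\rho|p|)$. The background quantities $k$, $Q$ and $\Sigma$ are $O(\rho)$. Equation (38), multiplied by $-c/p$, thus takes the form

$$
D(c-c_0)(c+c_0)=O(\rho|c|^2),\tag{42}
$$

with a holomorphic right-hand side.

Fix $0<\theta\le1/4$. The disc $|c-c_0|\le\theta|c_0|$ lies in our region. On its boundary the left-hand side of Eq. (42) has modulus at least $\theta D|c_0|^2$. Since $\rho/D\to0$, this eventually exceeds the modulus of the right-hand side. By Rouché's theorem there is a root in the disc, and it has ${\rm Im}\,c>0$. As $\theta$ is arbitrary, the root satisfies $c/c_0\to1$. Equations (26) and (27) then give Eq. (41), which completes the proof.

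The criterion has three immediate consequences.

**(i) The model (29).** With $d=10\bar\alpha+3\bar\beta/2$, Eq. (39) gives

$$
\Gamma=3+\frac{8\bar\alpha+\bar\beta/2}{1+2\bar\alpha}-\frac{4d}{1+d}.\tag{43}
$$

This exceeds $1$ for $|\bar\alpha|,|\bar\beta|\le1/20$. If also $\zeta\le1$, Eq. (40) holds for every mass and radius. All the DHOST sequences plotted in Ref. [8] are therefore unstable wherever their scalar field is real. This includes their low-density parts, whose metrics are close to those of GR.

**(ii) The GLPV model of Ref. [9].** Here $f$ is linear in $X$ and $\zeta=0$. We find $\Gamma=(1-2\kappa+4\kappa^2)/(1+2\kappa)$, which is positive whenever $G_N>0$. Every star with a regular surface is unstable, for any nonzero coupling.

**(iii) A bound on compactness.** Take any theory with $\Gamma>0$ and $\Delta_2>0$ at $X=-v^2$. To evade Eq. (40), a star needs $\zeta>1$ and $2G_N\mu/R\le1-1/\zeta$. If the theory admits nonrelativistic stars with a real scalar field, Eq. (25) requires $2+3\Delta_2(1-\zeta)\ge0$. A radially stable star with a regular surface must then obey

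$$
\frac{G_N\mu}{R}\le\frac1{2+3\Delta_2}.\tag{44}
$$

The right-hand side tends to $1/5$ at weak coupling, compared with the Buchdahl value $4/9$ of GR.

### C. Extent of the unstable layer

To see how deep the instability reaches, we work to leading order in $\xi$, with $\zeta$ constant and $\Gamma$ fixed. The background is then a GR star of arbitrary compactness carrying a test scalar field. In the model (29), $\Gamma\to3$ in this limit.

The sources in Eqs. (37) are $O(\varepsilon)$, so the scalar mode has $\delta n=\vartheta=0$ at leading order. Equation (35) gives $\gamma^2V^2\delta\ln V=-\ell$, and hence $\delta\Sigma=\delta(J/V)=-2Q\ell$. Inserting these into Eq. (38) and using Eqs. (22) and (36), we find

$$
c^2=\frac{2s^2\left\{4f+r^2\left[P-\zeta(\rho-3P)\right]\right\}}{\Gamma\left[(r^3W)'+r^2\Sigma\right]} .\tag{45}
$$

The overall strength of the coupling has cancelled.

Near the center, the bracket in the denominator is $r^2(3W+\Sigma)$. By Eq. (25),

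$$
3W+\Sigma=8fV_2+\tfrac23\rho_c+2P_c>0 ,
$$

so $c^2$ has the sign of $\Gamma$ there. Reversing the sign of $\Gamma$ therefore only moves the instability to the core. At weak coupling, every theory with constant $\zeta\le1$ and with $\Gamma$ of one sign has only unstable stars of the kind considered here.

For a nonrelativistic star, Eq. (23) reduces Eq. (45) to

$$
c^2=\frac2\Gamma\,\frac{\frac23\bar\rho+(1-\zeta)\rho}{(4-2\zeta)\rho+(1-\zeta)r\rho'},\qquad \bar\rho=\frac{3M}{4\pi r^3}.\tag{46}
$$

For $\Gamma>0$ and $\zeta<1$, the unstable region is

$$
-\frac{d\ln\rho}{d\ln r}>\frac{4-2\zeta}{1-\zeta}.\tag{47}
$$

The equation of state of Ref. [8] gives $\rho=\rho_c\sin y/y$ in this limit, with $y=\pi r/R$. For $\bar\beta=0$, Eq. (47) reads $y\cot y<-3$. The unstable layer is then $0.78R\lesssim r<R$, about half of the stellar volume. At the surface $c^2=-4/(3\pi^2)$, so short waves grow by a factor $e$ in less than the light-crossing time of the star.

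For $\Gamma>0$ and $1<\zeta<5/3$, by contrast, Eq. (46) is positive throughout any star with decreasing density. The exception allowed by Eq. (40) is thus realized at this order.

## VI. Conclusions

We have reduced the spherically symmetric field equations of the theories (1) to Eqs. (13)–(18), and the TOV system to Eqs. (20)–(22). In the model of Ref. [8] with $\bar\alpha\bar\beta\ge0$, reality of the scalar field bounds the central redshift. This proves that a maximum central density exists, as had been found numerically.

The same equations determine the radial characteristic speeds. Under the condition (40), one of them is complex below the stellar surface. The modified mass-radius curves of Ref. [8] therefore consist of unstable equilibria of the action (1). Taking the coupling smaller, as bounds from gravitational-wave decay would require [24], does not reduce the growth rate.

Several questions remain. We have not located the exact endpoint of the equilibrium sequences, nor examined the divergence of the mass reported in Ref. [8]. Stars that evade Eq. (40) have not been shown to be stable, and their nonradial modes need to be studied. We have also excluded $A_3=0$, where screening works differently [25]. Finally, like Ref. [8], we have omitted lower-order terms from the action. We expect terms of dark-energy size to be irrelevant when $|\xi|\rho$ far exceeds the cosmic density, but we have not proved this. Higher-derivative terms that detune the degeneracy [26] could alter the short-wavelength behavior, and it would be interesting to know whether they can stabilize the stellar envelope.

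## Appendix A: Derivation of Eq. (5)

Let $n^\mu$ be the unit normal to the slices, $\mathcal V=n^\mu\partial_\mu\ln N$ and $\mathsf a_i=D_i\ln N$. The terms of the action (1) multiplying $A_3$, $A_4$ and $A_5$ are, respectively,

$$
X^2\mathcal V(K-\mathcal V),\qquad X^2(\mathsf a^2-\mathcal V^2),\qquad -X^3\mathcal V^2 .
$$

Up to a divergence,

$$
f\mathcal R=f\left(R^{(3)}+K_{ij}K^{ij}-K^2\right)+4Xf_X\left(K\mathcal V-\mathsf a^2\right).
$$

Equations (2) and (3) give

$$
X^2A_3=4f(B_1-\kappa),\quad X^2A_4=2f\left(2\kappa-2B_1+4\kappa B_1-B_1^2\right),\quad X^3A_5=8fB_1(B_1-\kappa).
$$

The gravitational Lagrangian is therefore

$$
f\left[R^{(3)}+K_{ij}K^{ij}-K^2+4B_1K\mathcal V-6B_1^2\mathcal V^2-2B_1(2-4\kappa+B_1)\mathsf a^2\right].
$$

On the other hand, $\hat N\sqrt{\hat h}F=C^2N\sqrt hf$, and

$$
\hat K_{ij}=C(K_{ij}-B_1\mathcal Vh_{ij}),\qquad C^2\hat R^{(3)}=R^{(3)}-4D^2\ln C-2(D\ln C)^2 .
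$$

We insert these into Eq. (5) and integrate $D^2\ln C$ by parts, using $d\ln(Nf)/d\ln N=1-2\kappa$. This gives the same Lagrangian. The change of variables is invertible because $N$ is kept as an independent variable.

## Appendix B: Derivation of Eq. (38)

Write $I=\Gamma/\Delta_1$. From $dw/dN_1=-N_1\,d\Lambda/dN_1$ we have $d\Lambda=I\varepsilon F^2d\ln N_1$. The background equations (20) and (22) give

$$
(xk)'+\frac{2xN_1'}{a^2N_1}=k+\frac{x^2Q}{2F}=\frac{x^2\Sigma}{4F}.
$$

With $\delta k=2\ell/a^2$ and $\delta\ln N_1=p-\ell$, the left-hand side of Eq. (34) is

$$
I\varepsilon F^2\left[(xk)'\dot p-\frac{x^2\Sigma}{4F}\dot\ell\right].\tag{B1}
$$

Let $\mathcal A_0,\mathcal B_0$ be the first terms in the definitions (15) and (17), and $\mathcal A_1,\mathcal B_1$ the second terms. In terms of the physical metric and stress tensor, with the factor $\sin\theta$ omitted from $\sqrt{-g}$,

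$$
\mathcal A_0=-\frac{\sqrt{-g}\,T^\tau{}_\tau}{2z},\qquad \mathcal B_0=\frac{\sqrt{-g}\,T^x{}_\tau}{2z}.
$$

We use the conservation law $\partial_\mu(\sqrt{-g}\,T^\mu{}_\tau)=\frac12\sqrt{-g}\,T^{\mu\nu}\dot g_{\mu\nu}$. On the background, $T^\tau{}_\tau=-\rho$ and $T^x{}_\tau=0$. Hence

$$
\delta\dot{\mathcal A}_0-\delta\mathcal B_0'\simeq-\frac{x^2F}{2}\,\partial_\tau\left[\hat\rho\,p+\hat P\,\delta\ln\sqrt{-g}-\tfrac12(\hat\rho+\hat P)\,\delta\ln(-g_{\tau\tau})\right].
$$

By Eq. (35), $\delta\ln\sqrt{-g}=p+(1+4\zeta)\varphi$ and $\frac12\delta\ln(-g_{\tau\tau})=p+\chi+\zeta\varphi$. The bracket then equals $\varepsilon Q\ell-\Sigma\varphi$, so that

$$
\delta\dot{\mathcal A}_0-\delta\mathcal B_0'\simeq-\frac{\varepsilon x^2F}{4}\,\partial_\tau\left[\Sigma(p-\ell)+2Q\ell\right].\tag{B2}
$$

Next, $\mathcal A_1=-x^2w\Sigma/4N_1F$ gives

$$
\delta\mathcal A_1=\frac{\varepsilon x^2F}{4}\left[(I+1)\Sigma(p-\ell)+\Sigma\varphi-\delta\Sigma\right].\tag{B3}
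$$

The bracket in $\mathcal B_1$ vanishes on the background, so

$$
\delta\mathcal B_1=\varepsilon sF\left[Fk\varphi+\frac{2F\ell}{a^2}+\frac{x^2}{4}\,\delta\left(\frac{2J}{V}-\Sigma\right)\right].\tag{B4}
$$

Substituting Eqs. (B1)–(B4) into Eq. (34), the terms in $I\dot\ell$ cancel. Division by $\varepsilon F^2$ gives Eq. (38).
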